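\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Blow-ups having a second extremal contraction with fibers of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the blow-up of a projective manifold $Y$ along a submanifold $C$
of dimension $k\geq 1$. If the exceptional divisor is relatively ample for a
Mori contraction $\varphi$ of $X$, then the fibers of $\varphi$ have
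dimension at most $k+1$. We determine the contractions whose non-trivial
fibers attain this bound, for all $k$ and all $\dim Y$, whether they are of
fiber type, divisorial or small. As a consequence, in codimension at least
three we classify the Fano blow-ups having such a contraction which is
elementary and not small: $Y$ has Picard number one and $C$ is a complete
intersection of type $(a,b,\dots,b)$ with $a\leq b$. The exceptional locus of
$\varphi$ is allowed to be singular.
\end{abstract}

\section{Introduction}

In the classification of Mori and Mukai \cite{MM}, a Fano 3-fold is
identified by comparing two of its extremal contractions, and usually one of
them is a smooth blow-up. Bonavero, Campana and Wi\'sniewski \cite{BCW}
carried out this comparison in every dimension for the blow-up of a point.
For an arbitrary center, one is led to the following question.

\medskip

{\it Problem.} Let $\pi:X\to Y$ be the blow-up of a projective manifold along
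a submanifold $C$, with exceptional divisor $E$. Describe the Mori
contractions $\varphi:X\to Z$ for which $E$ is $\varphi$-ample, and recover
$(Y,C)$ from them.

\medskip

By a {\it Mori contraction} we mean a morphism with connected fibers onto a
normal projective variety, which is not an isomorphism and for which $-K_X$
is relatively ample. If $X$ is Fano, the Cone Theorem provides an elementary
one such that $E$ is $\varphi$-ample. We denote by $F$ the union of the
non-trivial fibers of $\varphi$ and put $B:=\varphi(F)$. The {\it type} of
$\varphi$ is $(\dim F,\dim B)$.

From now on $C$ is connected, $n=\dim Y$, $k=\dim C\geq 1$ and $c=n-k\geq 2$.
No curve is contracted by both $\pi$ and $\varphi$. Hence
\begin{equation}\label{finite}
(\pi,\varphi):E\to C\times Z\quad\text{is finite.}
\end{equation}
Since $E$ is $\varphi$-ample, the fibers of $\varphi$ have dimension at most
$k+1$. We say that $\varphi$ has {\it maximal fibers} if all its non-trivial
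fibers are of pure dimension $k+1$. If $F$ is irreducible, this just means
$\dim F-\dim B=k+1$.

The closest earlier results are due to Tsukioka, and concern curves. In
\cite{T1} he classified the Fano blow-ups along a curve for which $\varphi$
is of type $(n,n-2)$. In \cite{T2} he treated the type $(3,1)$ for $n=4$,
assuming that $F$ is smooth, and asked whether this assumption can be
removed. His proof relies on Takagi's classification \cite{Tk} and on the
Mori--Mukai list, which have no counterpart for larger $k$. Other cases of
the Problem have been studied for toric varieties \cite{S}, for large
pseudo-index \cite{CO}, and for $\varphi$ of type $(n-1,0)$ \cite{CD}.

We solve the Problem for contractions with maximal fibers. Here $X$ need not
be Fano and $\varphi$ need not be elementary.

\begin{theo}\label{main}
Let $\varphi:X\to Z$ be a Mori contraction with maximal fibers such that $E$
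is $\varphi$-ample, and let $r=\dim B$. Then:
\begin{itemize}
\item[(1)] $F$ is irreducible, and $F':=\pi(F)$ is a variety of dimension
$k+r+1$ which contains $C$ and is smooth along $C$;
\item[(2)] on the normalization $V$ of $F'$, the subvariety $C$ is the zero
scheme of $r+1$ sections $s_0,\dots,s_r$ of a line bundle $L$;
\item[(3)] the normalizations of $F$ and $B$ are $\Bl_C(V)$ and $\PP^r$, and
$\varphi$ induces the morphism $(s_0:\dots:s_r)$ between them.
\end{itemize}
\end{theo}

For Fano manifolds, this yields a classification.

\begin{theo}\label{fano}
Assume $c\geq 3$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is a Fano manifold and has an elementary Mori contraction
$\varphi$ of type $(n,c-1)$ or $(n-1,c-2)$ such that $E$ is $\varphi$-ample;
\item[(ii)] $Y$ is a Fano manifold with $\Pic Y=\Z A$ and $-K_Y=\iota A$,
where $A$ is ample, and $C$ is the complete intersection of a member of
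$|aA|$ and $c-1$ members of $|bA|$, with
$$
1\leq a\leq b\quad\text{and}\quad (c-1)b<\iota .
$$
\end{itemize}
The contraction $\varphi$ is of fiber type if $a=b$, and divisorial if $a<b$.
\end{theo}

For $k=1$ and $n\geq 4$ we recover the results of \cite{T1} and \cite{T2},
the latter without any hypothesis on $F$. We do not treat contractions with
smaller fibers. For small contractions we obtain the structure theorem, but
not a list of the pairs $(Y,C)$.

The proofs do not use any classification of the fibers. The intersection
$F\cap E$ turns out to be a projective bundle over $C$ with finite monodromy.
A sequence of blow-ups shows that this intersection is transversal, and a
congruence for Euler characteristics shows that the monodromy is trivial.

We work over $\C$. Projective bundles parametrize rank one quotients, so that
$E=\PP(N^*_{C/Y})$, with tautological divisor $\xi=-E_{|E}$. For a subvariety
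$\Gamma\subset C$ we put $E_\Gamma:=\pi^{-1}(\Gamma)$. We refer to \cite{La}
for nef vector bundles and multiplier ideals.

\section{Examples}\label{examples}

{\bf Example 1.} Let $C\subset\PP^n$ be a general complete intersection of
degrees
$$
d_1\leq\dots\leq d_{c-r-1}<d_{c-r}=\dots=d_c=:b ,\qquad 0\leq r\leq c-1,
$$
and let $F'$ be the intersection of the first $c-r-1$ hypersurfaces. The
linear system $|\pi^*\OO(b)-E|$ is free. It maps the strict transform of $F'$
onto $\PP^r$, with fibers of dimension $k+1$, and contracts no other curve.
The manifold $X$ is Fano if and only if $(c-1)b\leq n$. So all three kinds of
contraction occur in Theorem \ref{main}: fiber type for $r=c-1$, divisorial
for $r=c-2$, and small for $r\leq c-3$. The case $n=4$,
$(d_1,d_2,d_3)=(1,2,2)$ is the example of \cite{T2}.

\medskip

{\bf Example 2.} The ampleness of $-K_X$ on the fibers cannot be dropped.
Suppose that $n\geq 3$ and that $\eta\in\Pic Y$ has order two. Take general
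members $D_1\in|L|$ and $D_2\in|L+\eta|$, with $L$ sufficiently ample, and
let $C=D_1\cap D_2$. As for Halphen pencils, $2D_1$ and $2D_2$ define a
fibration $\varphi:X\to\PP^1$. Its fibers have dimension $k+1$ and $E$ is
$\varphi$-ample. However, $\varphi$ has degree two on the non-trivial fibers
of $\pi$, whereas in Theorem \ref{main} this degree is one.

\section{Proofs of Theorems \ref{main} and \ref{fano}}

The following criterion will be applied three times.

\begin{lem}\label{key}
Let $T$ be a quasi-projective variety which is smooth along a smooth divisor
$E\subset T$, and let $M\subset E$ be a smooth closed subscheme of pure
dimension. Let $D\subset T$ be a reduced closed subscheme of pure dimension
$\dim M+1$ such that $D\cap E=M$ as sets. Let $g:D\to B$ be a projective
morphism which maps every component of $M$ onto $B$, where $\dim B<\dim M$.
Assume that for every curve $\sigma\subset M$ contracted by $g$,
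$$
E\cdot\sigma>0\quad\text{and}\quad N^*_{M/E}{}_{|\sigma}\ \text{is nef}.
$$
Then the scheme $D\cap E$ is generically reduced. In particular, each
component of $M$ lies on only one component of $D$.
\end{lem}

\begin{proof}
We may discard the components of $D$ which do not meet $E$; the others
dominate $B$. We may also assume $\dim M<\dim E$, the assertion being clear
otherwise. Let $\beta:T_1\to T$ be the blow-up along $M$, with exceptional
divisor $P$, and let $E_1$, $D_1$ be the strict transforms of $E$, $D$. Then
$$
\beta^*E=E_1+P,\qquad E_1\cap P=\PP(N^*_{M/E}),\qquad D_1\cap E_1\subset P .
$$

{\it Step 1. After shrinking $B$, we have $D_1\cap E_1=\varnothing$.}
Let $\tau\subset P$ be a curve contracted by $g\circ\beta$. If
$\tau\subset E_1$, then $P\cdot\tau\leq 0$ by the nefness assumption, and
$$
E_1\cdot\tau=\beta^*E\cdot\tau-P\cdot\tau>0 .
$$
Indeed, $\beta^*E\cdot\tau>0$ if $\beta(\tau)$ is a curve, and
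$P\cdot\tau<0$ if it is a point. So for every such $\tau\subset P$ we have
$E_1\cdot\tau\geq 0$, with strict inequality if $\tau$ meets $E_1$.

Suppose that $D_1\cap E_1$ dominates $B$. The components of a general fiber
of $D_1\to B$ have dimension at least $2$ and do not lie in $P$. So this fiber
contains an irreducible projective surface $S\not\subset P$ which meets
$E_1$. Computing $E_1\cdot P\cdot S$ on the curve $P\cap S$, we find a
positive number. Computing it on the curve $E_1\cap S$, we find a
non-positive number. This is a contradiction.

{\it Step 2. $M_1:=(D_1\cap P)_{\red}$ is a section of $P\to M$.}
The complement $P\setminus E_1$ is a torsor over $M$ under the vector bundle
$N_{M/E}(-E)$. By Step 1, $M_1$ is both proper and affine over $M$, hence
finite. It has pure dimension $\dim M$. Suppose that it has degree at least
$2$ over some component of $M$, and take a curve $\sigma\subset M$ contracted
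by $g$ through a general point of this component. Over a finite cover of
$\sigma$, the torsor has two distinct sections. Their difference is a
non-zero section of the pull-back of $N_{M/E}(-E)$. This is impossible,
because the dual of this bundle is ample. So $M_1\to M$ is finite and
birational, hence an isomorphism.

{\it Step 3.} Near $D_1$ we have $P=\beta^*E$, and
$N_{M_1/P}\simeq N_{M/E}(-E)$. Thus $(T_1,P,M_1,D_1)$ satisfies the
hypotheses of the lemma. Let $m$ be the length of $D\cap E$ at the generic
point $\eta$ of a component of $M$. By the projection formula, $D_1\cap P$
has the same length $m$ at the point of $M_1$ above $\eta$. So we can repeat
the construction indefinitely without changing $m$.

On the one-dimensional reduced local ring $\OO_{D,\eta}$, each step is the
blow-up of the maximal ideal. After finitely many steps this ring is regular.
At the next step the exceptional divisor cuts out its maximal ideal.
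Therefore $m=1$.
\end{proof}

We return to the situation of Theorem \ref{main} and put
$M:=(F\cap E)_{\red}$. For $k=1$, $n=4$ and $\varphi$ divisorial, part (1) of
the next lemma is proved in \cite[Lemma 2]{T2}, by a different method.

\begin{lem}\label{boundary}
\begin{itemize}
\item[(1)] $M=\PP(\QQ)$ for a quotient bundle $N^*_{C/Y}\to\QQ$ of rank $r+1$.
\item[(2)] There are a finite subgroup $G\subset \mathrm{PGL}_{r+1}(\C)$ and
a connected \'etale $G$-cover $\tilde C\to C$ such that
$M\simeq(\tilde C\times\PP^r)/G$ over $C$. The Stein factorization of
$M\to B$ is $M\to\PP^r/G\to B$.
\item[(3)] $N^*_{M/E}$ is nef on every curve in $M$ contracted by $\varphi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda$ be the pull-back by $\varphi$ of an ample divisor on $Z$.

(1) Each component $F_i$ of $F$ has dimension $k+1+\dim\varphi(F_i)$. By
(\ref{finite}), $F_i\not\subset E$, and every component of $F_i\cap E$ maps
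finitely onto $C\times\varphi(F_i)$. Let $\Gamma\subset C$ be a smooth
connected curve. The components of $F_i\cap E_\Gamma$ have dimension at least
$\dim\varphi(F_i)+1$. So $M\cap E_\Gamma$ is covered by curves contracted by
$\varphi$.

Put $\mathcal N:=N^*_{C/Y}{}_{|\Gamma}$. On $E_\Gamma=\PP(\mathcal N)$, the
class $\Lambda$ is a positive multiple of $\xi-\lambda f$, where $f$ is a
fiber and $\lambda$ is a rational number. Since $\Lambda$ is nef, all
Harder--Narasimhan slopes of $\mathcal N$ are at least $\lambda$. A
contracted curve of degree $d$ over $\Gamma$ gives a line bundle quotient of
degree $d\lambda$ of the pull-back of $\mathcal N$ to its normalization. So
the last Harder--Narasimhan quotient $\QQ_\Gamma$ of $\mathcal N$ has slope
$\lambda$, and every contracted curve lies in $\PP(\QQ_\Gamma)$. Conversely,
the top self-intersection of $\Lambda$ on $\PP(\QQ_\Gamma)$ is zero, so
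$\PP(\QQ_\Gamma)\subset F$. Hence $M\cap E_\Gamma=\PP(\QQ_\Gamma)$ as sets.

It follows that $M\cap E_y$ is a linear subspace for every $y\in C$. As all
components of $M$ dominate $C$, we see that $M$ is irreducible. So is
$B=\varphi(M)$. The map $M\to C\times B$ is finite and surjective, so all
these linear subspaces have dimension $r$. They define a rational section of
the Grassmann bundle whose graph has a single point over each $y\in C$. By
Zariski's Main Theorem it is a section, which proves (1).

(2) We may assume $r\geq 1$. Write
$\Lambda_{|M}\equiv-\alpha K_{M/C}+\pi^*\theta$ with $\alpha>0$. We have
$(\Lambda_{|M})^{r+1}\equiv0$, and $\pi_*(K_{M/C}^{r+1})=0$ as for any
projective bundle. Therefore $\theta\equiv0$, and
\begin{equation}\label{trivial}
K_{M/C}\cdot\sigma=0\quad\text{for every curve $\sigma\subset M$ contracted
by $\varphi$.}
\end{equation}
Let $C'$ be a connected component of a general fiber of $M\to B$. It is
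smooth and finite over $C$. The ramification divisor of $C'\to C$ is linearly
equivalent to the restriction of $K_{M/C}$, so $C'\to C$ is \'etale by
(\ref{trivial}).

Since $\pi_1(C)$ is finitely generated, some connected finite \'etale Galois
cover $C_1\to C$ dominates all connected \'etale covers of this degree. Let
$M\times_CC_1\to B_1\to B$ be the Stein factorization. A general fiber of the
first map is a section over $C_1$. So each fiber $\PP^r$ of
$M\times_CC_1\to C_1$ maps finitely and birationally, hence isomorphically,
onto $B_1$. Thus $M\times_CC_1\simeq C_1\times\PP^r$, and the Galois group
acts on both factors. Dividing by the kernel of its action on $\PP^r$, we
obtain (2).

(3) Pull everything back to the normalization of a contracted curve $\sigma$.
We have the exact sequence
$$
0\to N^*_{M/E}\to \pi^*N^*_{C/Y}(-\xi)\to\pi^*\QQ(-\xi)\to 0 .
$$
The middle term is nef, because $\Lambda$ is nef and $\Lambda\cdot\sigma=0$.
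The last term has degree $K_{M/C}\cdot\sigma=0$. A quotient of negative
degree of the first term would give a quotient of negative degree of the
middle term. So the first term is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_0$ be a component of $F$ containing $M$. It maps onto $B$, so it has
dimension $k+r+1$. We first show that $F=F_0$. For $b\in B$, put
$D:=\varphi^{-1}(b)_{\red}$ and $M_b:=(D\cap E)_{\red}$. By Lemma
\ref{boundary}, $M_b$ is a disjoint union of smooth $k$-folds
$\tilde C/G_u$, where $G_u$ is the stabilizer of a point $u\in\PP^r$. The
bundle $N^*_{M_b/M}$ becomes trivial on $\tilde C$. Together with Lemma
\ref{boundary} (3), this shows that $N^*_{M_b/E}$ is nef. By Lemma \ref{key},
applied over the point $b$, each component of $M_b$ lies on only one
component of $D$. This component of $D$ lies in $F_0$, because $F_0$
contains $M_b$ and the fibers of $F_0\to B$ are of pure dimension $k+1$. On
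the other hand, every component of $D$ meets $E$, hence contains a component
of $M_b$. So $D\subset F_0$.

Next we apply Lemma \ref{key} to $F\to B$. The Cartier divisor $F\cap E$ on
the variety $F$ is generically reduced and its support is smooth. By
Hironaka's lemma \cite[III, Lemma 9.12]{Ha}, it is reduced. So $F$ is smooth
along $M$ and transversal to $E$.

The ideals $\OO_F(-jM)$ have successive quotients $\OO_M(j\xi)$, and
$R^1\pi_*\OO_M(j\xi)=0$ for $j\geq0$. By the theorem on formal functions, the
completion of $\pi_*\OO_F$ along $C$ is a filtered algebra with associated
graded algebra $\operatorname{Sym}\QQ$. Since $N^*_{C/Y}\to\QQ$ is
surjective, so is $\OO_Y\to\pi_*\OO_F$ along $C$. Hence $F'$ is smooth along
$C$, with $N^*_{C/F'}=\QQ$, and $F=\Bl_C(F')$. This proves (1).

By Proposition \ref{monodromy} below, $M=C\times\PP^r$, the normalization of
$B$ is $\PP^r$, and $\varphi$ induces a morphism $g:\Bl_C(V)\to\PP^r$
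extending the second projection of $M$. The line bundle
$g^*\OO(1)\otimes\OO(M)$ is trivial on the fibers of $M\to C$, so it descends
to a line bundle $L$ on $V$. The coordinates of $\PP^r$ give sections
$s_0,\dots,s_r$ of $I_C\otimes L$. They have no common zero outside $C$, and
they induce an isomorphism $\OO_C^{\oplus(r+1)}\to\QQ\otimes L$. So their
zero scheme is $C$. This proves (2) and (3).
\end{proof}

We still have to show that the monodromy is trivial. This is the only part of
the proof which uses the hypothesis on $-K_X$.

\begin{prop}\label{monodromy}
The group $G$ is trivial and $\PP^r\to B$ is birational.
\end{prop}

\begin{proof}
Put $\Sigma:=\Sing F$. It is disjoint from $E$, hence finite over $B$. Let
$F^\nu$ be the normalization of $F$, and let
$F^\nu\stackrel{g}{\to}\tilde B\to B$ be the Stein factorization. A general
fiber of $g$ is a normal variety of dimension $k+1\geq2$, on which $M$ cuts
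out an ample, hence connected, divisor. Therefore $\tilde B=\PP^r/G$. Let
$\delta$ be the degree of $\tilde B\to B$. We assume that a prime $p$ divides
$\delta\,|G|$, and derive a contradiction.

Let $\tilde F$ be the normalization of $F$ in the field
$\C(F)\otimes_{\C(\tilde B)}\C(\PP^r)$. It has an action of $G$, a
$G$-invariant morphism $q:\tilde F\to F$ and a $G$-equivariant morphism
$h:\tilde F\to\PP^r$.

{\it Step 1. The morphism $q$ is \'etale over $F\setminus\Sigma$.}
By purity of the branch locus, it suffices to check this in codimension one.
Since $g$ is equidimensional, we need only consider the divisors lying over a
component $\Delta$ of the branch divisor of $\PP^r\to\tilde B$. Let $m$ be
the ramification index over $\Delta$. We work over a small open neighborhood
of the generic point of $\Delta$. Since $\tilde C\times\PP^r\to M$ is
\'etale, we have
$$
(g^*\Delta)_{|M}=mS
$$
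with $S$ smooth and irreducible. The normal bundle of $S$ in $M$ has degree
zero on contracted curves. So Lemma \ref{key} applies to the divisor
$M\subset F^\nu$, its subvariety $S$, and $D=g^{-1}(\Delta)_{\red}$. Every
component of $D$ meets $M$, hence contains $S$. Thus $D$ is irreducible and
$D_{|M}=S$, which gives $g^*\Delta=mD$. By Abhyankar's lemma, $q$ is
unramified over the generic point of $D$.

{\it Step 2. A congruence.} Put $H:=-K_X$. For a coherent sheaf $\GG$ on $X$
whose support is contained in $F$, define
$$
P_\GG(t):=\sum_i(-1)^i\operatorname{length}
\bigl(R^i\varphi_*\GG(tH)\bigr)_{\eta},
$$
where $\eta$ is the generic point of $B$. This is an integer-valued polynomial
in $t$, and it is additive in $\GG$. We claim that
\begin{equation}\label{congruence}
P_\GG(0)\equiv P_\GG(-1)\pmod p .
\end{equation}

If $p$ divides $|G|$, choose $\gamma\in G$ of order $p$ and a point
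$u\in\PP^r$ fixed by $\gamma$. Otherwise choose any $u$. Let $b\in B$ be the
image of $u$. We first prove the following:

\medskip

$(*)$ {\it If $\GG$ is a coherent $\OO_F$-module, defined over a neighborhood
of $b$, whose support is disjoint from $\Sigma$, then $p$ divides
$P_\GG(0)$.}

\medskip

We have $P_\GG(0)=\delta\chi$, where $\chi$ is the generic rank of
$Rh_*q^*\GG$. So we may assume that $p$ divides $|G|$. As $\PP^r$ is smooth,
this complex is perfect, and its rank can be computed at $u$:
$$
\chi=\sum_i(-1)^i\chi\bigl(\tilde F,\
\mathcal{T}or_i^{\OO_{\PP^r}}(q^*\GG,\OO_u)\bigr).
$$
The sheaves on the right are $\gamma$-equivariant. Their supports are proper,
and $\gamma$ acts freely on these supports by Step 1. So each of these
sheaves is the pull-back of a sheaf by an \'etale cover of degree $p$, and
its Euler characteristic is divisible by $p$. This proves $(*)$.

To prove (\ref{congruence}), we may assume by additivity that $\GG$ is an
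$\OO_F$-module. The set $\Sigma\cap\varphi^{-1}(b)$ is finite. So for $j\gg0$
there is a section of $\OO_X(jH)$, defined over a neighborhood of $b$, which
has no zero on $\Sigma$. Applying $(*)$ to the kernel and the cokernel of the
induced map $\GG(-jH)\to\GG$, we get $P_\GG(0)\equiv P_\GG(-j)\pmod p$ for
all $j\gg0$. An integer-valued polynomial is periodic modulo $p$, and
(\ref{congruence}) follows.

{\it Step 3.} Suppose that $\varphi$ is of fiber type. Then $F=X$ and
$\Sigma=\varnothing$. The general fiber is a Fano manifold, so
$P_{\OO_X}(0)=1$. This contradicts $(*)$.

Suppose that $\varphi$ is birational. Put $\mathfrak a:=I_B\cdot\OO_X$, and
let $s$ be the log canonical threshold of $\mathfrak a$ over $\eta$. Let
$W$ be the subscheme of $X$ defined by the multiplier ideal
$J=\mathcal J(\mathfrak a^s)$. It is supported in $F$, and over $\eta$ it is
non-empty and reduced. Since $\varphi$ is birational and $\mathfrak a$ is
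$\varphi$-generated, the relative Kawamata--Viehweg vanishing theorem on a
log resolution gives
$$
R^i\varphi_*\OO_X(tH)=R^i\varphi_*(J(tH))=0\qquad(i>0,\ t=0,-1).
$$
So for $t=0,-1$, the sheaf $\OO_W(tH)$ has no higher direct images, and
$$
\varphi_*\OO_X(tH)\to\varphi_*\OO_W(tH)
$$
is surjective. For $t=0$, it follows that $(\varphi_*\OO_W)_\eta$ is a
non-zero reduced Artinian quotient of $\OO_{Z,\eta}$. Hence
$P_{\OO_W}(0)=1$. For $t=-1$, the map is zero at $\eta$: a local section of
$\varphi_*\OO_X(K_X)$ vanishes on every contracted curve, hence on $F$. Hence
$P_{\OO_W}(-1)=0$. This contradicts (\ref{congruence}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Assume (i). Then $F$ is irreducible and $\varphi$ has maximal fibers, so
Theorem \ref{main} applies, with $r\geq1$. We first show that $Y$ is a Fano
manifold with $\rho(Y)=1$. The second half of this argument is that of
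\cite[Proposition 1]{T2}.

Let $e$ be a line in a fiber of $M\to C$, and let $\sigma$ be a curve
contracted by $\varphi$. Since $\varphi$ is elementary and $B$ is normalized
by $\PP^r$, every curve in $F$ is numerically a linear combination of $e$ and
$\sigma$. So all curves in $F'$, in particular those in $C$, are numerically
proportional in $Y$. For a curve $\gamma\not\subset C$ with strict transform
$\tilde\gamma$, we have
\begin{equation}\label{degree}
-K_Y\cdot\gamma=-K_X\cdot\tilde\gamma+(c-1)E\cdot\tilde\gamma>0 .
\end{equation}
Applying this to $\pi(\sigma)$, we see that $-K_Y$ is positive on the curves
in $C$ as well. The cone of curves of $Y$ is the image of that of $X$, so it
is spanned by finitely many curves. Thus $Y$ is Fano.

If $\varphi$ is of fiber type, then $Z=\PP^{c-1}$ and $\rho(Y)=1$. Suppose
that $\varphi$ is divisorial, and let $\mu$ be the contraction of an extremal
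ray of $Y$ on which $F'$ is positive. Assume that $\mu$ is finite on $F'$.
Then its fibers have dimension at most one. By \cite{Ando} and
\cite[Theorem 1.2]{Wis}, $\mu$ is a conic bundle (possibly smooth) or the
blow-up of a manifold along a smooth center of codimension two. In the second
case the exceptional divisor of $\mu$ meets $F'$ properly. It is therefore
positive on one curve in $F'$, hence on all of them, and so it meets $C$. In
both cases some curve $\gamma$ contracted by $\mu$ meets $C$, is not
contained in $C$, and satisfies $-K_Y\cdot\gamma\leq2$. Since $c\geq3$, this
contradicts (\ref{degree}). So $\mu$ contracts a curve in $F'$, hence all of
$F'$. A divisor mapped to a point can be positive on the contracted ray only
if the target is a point. Hence $\rho(Y)=1$.

Write $\Pic Y=\Z A$ with $A$ ample. If $\varphi$ is of fiber type, then
$V=Y$, and $C$ is cut out by $c$ sections of $L=\OO_Y(bA)$. If $\varphi$ is
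divisorial, then $F'\in|aA|$ for some $a\geq1$. Its singular locus has
dimension at most $r$, that is, codimension at least $k+1\geq 2$ in $F'$. So
$F'$ is normal. As $n\geq4$, the Lefschetz theorem for Picard groups
\cite[Example 3.1.25]{La} gives $L=\OO_{F'}(bA)$. By Kodaira vanishing
$H^1(Y,\OO_Y((b-a)A))=0$, so the sections $s_i$ extend to $Y$. Finally,
$$
(b\,\pi^*A-E)\cdot\sigma=0,\qquad (a\,\pi^*A-E)\cdot\sigma=F\cdot\sigma<0 ,
$$
which gives $a<b$.

Now let $Y$ be any Fano manifold with $\Pic Y=\Z A$, and let $C$ be a smooth
complete intersection of type $(a,b,\dots,b)$ with $1\leq a\leq b$. Put
$\Lambda:=b\,\pi^*A-E$. If $a=b$, then $\Lambda$ defines a fibration
$X\to\PP^{c-1}$. If $a<b$, let $F$ be the strict transform of the first
divisor. Then $\Lambda\sim F+(b-a)\pi^*A$, and $\Lambda_{|F}$ defines a
surjection $F\to\PP^{c-2}$. So $\Lambda$ is nef, and it is zero exactly on the
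curves in the fibers of this surjection. In both cases the nef cone of $X$ is
spanned by $\pi^*A$ and $\Lambda$. Since
$$
-K_X=\bigl(\iota-(c-1)b\bigr)\pi^*A+(c-1)\Lambda ,
$$
$X$ is Fano if and only if $(c-1)b<\iota$. In that case the contraction
defined by $\Lambda$ has the required type, and $E$ is positive on its
fibers. This completes the proof of both implications.
\end{proof}

\section{Related results}

We use the theorem of Kobayashi and Ochiai \cite{KO}: $\iota\leq n+1$, with
$\iota=n+1$ only for $\PP^n$ and $\iota=n$ only for the quadric $Q_n$.

\begin{cor}\label{list}
Assume that $c\geq3$, that $X$ is Fano, and that $X$ has an elementary
contraction $\varphi$ of type $(n-1,c-2)$ for which $E$ is $\varphi$-ample.
Then $n\leq2k+2$. Equality holds if and only if $Y=\PP^{2k+2}$ and $C$ is a
complete intersection of type $(1,2,\dots,2)$. In particular:
\begin{itemize}
\item[(1)] if $C$ is a curve, it is of type $(1,2,2)$ in $\PP^4$;
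\item[(2)] if $C$ is a surface, it is of type $(1,2,2)$ in $\PP^5$ or in
$Q_5$, or of type $(1,2,2,2)$ in $\PP^6$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{fano} we have $b>a\geq1$, so
$$
2(c-1)\leq(c-1)b\leq\iota-1\leq n=k+c .
$$
This gives $c\leq k+2$, with equality exactly when $b=2$ and $\iota=n+1=2c-1$.
For $k\leq2$, the only other possibility is $k=2$, $c=3$. Then $b=2$ and
$\iota\geq5$.
\end{proof}

Part (1) answers the question of \cite{T2}. The next statement extends
\cite[Proposition 2]{T2}, which is the case of two curves.

\begin{prop}\label{disjoint}
Let $X$ be a Fano $n$-fold with two distinct blow-up structures
$\pi:X\to Y$ and $\varphi:X\to Z$, where $Y$ and $Z$ are projective manifolds
and the centers $C$ and $B$ are smooth, connected and of positive dimension.
If $\dim C+\dim B\leq n-2$, then the exceptional divisors $E$ and $F$ are
disjoint.
\end{prop}

\begin{proof}
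Suppose that a non-trivial fiber $\Phi$ of $\varphi$ meets $E$. It is a
projective space of dimension $n-1-\dim B\geq k+1$, and $\pi$ is finite on
it. So $\Phi\not\subset E$, and $E$ is $\varphi$-ample. Hence
$\dim\Phi=k+1$ and $c=\dim B+2\geq3$, so Theorem \ref{fano} applies, with
$a<b$. For a line $\ell\subset\Phi$ we have
$$
-1=F\cdot\ell=(a-b)\,\pi^*A\cdot\ell .
$$
Thus $\pi^*A\cdot\ell=1$ and $(\pi^*A)^{k+1}\cdot\Phi=1$. On the other hand,
$\pi(\Phi)$ is a complete intersection of a member of $|aA|$ and $c-2$
members of $|bA|$. So this number equals $ab^{c-2}A^n\geq2$, a contradiction.
\end{proof}

The centers must have positive dimension: the blow-up of $Q_n$ at a point is
also the blow-up of $\PP^n$ along $Q_{n-2}$, and the two exceptional divisors
meet.

The argument of \cite[Section 4]{T2} now extends a bound of
\cite[Th\'eor\`eme 3.9]{BCDD} from curves to centers of higher dimension.

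\begin{cor}
Let $X$ be a Fano $n$-fold. Assume that every birational elementary
contraction of $X$ is the blow-up of a projective manifold along a smooth
center of positive dimension at most $(n-2)/2$. If $C$ is one of these
centers, then $\rho(X)\leq\rho(C)+2$.
\end{cor}

\begin{proof}
Let $E$ be the exceptional divisor over $C$, and let $\varphi:X\to Z$ be an
elementary contraction for which $E$ is $\varphi$-ample. By Proposition
\ref{disjoint}, $\varphi$ is not birational. So $E$ maps onto $Z$, and
$\rho(X)-1=\rho(Z)\leq\rho(E)=\rho(C)+1$.
\end{proof}

\end{document}
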